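\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newenvironment{proof}{\par\noindent{\sl Proof:} }{$\enspace\square$\par\medskip}
\newenvironment{remark}{\par\smallskip\noindent{\bf Remark.} }{$\quad\lozenge$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\Gamma}
\newcommand{\CG}{\C\Gamma}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\Vx}{\mathcal V}
\newcommand{\FM}{\mathfrak M}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
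\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vdim}{\mathbf{dim}}

\begin{document}

\centerline{\Large\bf Modules of arbitrary rank on a noncommutative affine plane}
\vskip 6mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\G\subset SL_2(\C)$ be a finite group, $\tau$ a central element of its
group algebra, and $\B^\tau$ the corresponding Crawley-Boevey--Holland
deformation of $\C[x,y]\#\G$. Baranovsky, Ginzburg and Kuznetsov
parametrised the projective $\B^\tau$-modules of rank one, for generic
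$\tau$, by quiver varieties. We classify all finitely generated projective,
and more generally torsion free, $\B^\tau$-modules, with no restriction on
$\G$, on $\tau$, or on the rank.

Unless the rank is one and $\tau$ has non-zero trace, a torsion free module
$M$ is determined by its class in the Grothendieck group and by the finite
dimensional module $M^{**}/M$. We find exactly which invariants occur, and
show that the exception is necessary. For $\tau=0$ it follows that every
$\G$-equivariant algebraic vector bundle on $\C^2$ is trivial.
\end{abstract}

\centerline{\bf Table of Contents}
\begin{center}\footnotesize
\begin{tabular}{rl}
1.&\tt Introduction\\
2.&\tt Modules, traces and reflection functors\\
3.&\tt Cancellation for parameters of non-zero trace\\
4.&\tt Cancellation for parameters of trace zero\\
5.&\tt Proof of the classification\\
6.&\tt Interpretation in terms of quiver varieties\\
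7.&\tt Appendix: Units of finite dimensional algebras
\end{tabular}
\end{center}

\section{Introduction}

\subsection{The noncommutative affine plane}
Fix a finite subgroup $\G\subset SL_2(\C)$, and let $L=\C x\oplus\C y$ be its
tautological representation. For a central element $\tau\in\CG$,
Crawley-Boevey and Holland \cite{CBH} introduced the algebra
\[
\B=\B^\tau=\bigl(\C\langle x,y\rangle\#\G\bigr)\big/
\langle\!\langle\,[y,x]-\tau\,\rangle\!\rangle .
\]
It is the coordinate ring of the affine part of the noncommutative
projective plane $\PP^2_\G$ of \cite{BGK}. In this paper a \emph{module} is a
finitely generated right module. It is \emph{torsion free} if it embeds in a
free module. We write $M^*=\Hom_\B(M,\B)$.

Let $R_i$, $i\in\Vx$, be the simple $\G$-modules. The McKay graph of $\G$
defines an affine root system in $\Z^\Vx$, with simple roots $\epsilon_i$ and
minimal imaginary root $\delta=(\dim R_i)$. For $\G=\{1\}$ the roots are the
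non-zero multiples of $\delta$. Put
\[
\lambda(\alpha)=\sum\nolimits_i\alpha_i\Tr(\tau|_{R_i}),\qquad
t=\lambda(\delta)=\Tr(\tau|_{\CG}).
\]
The parameter $\tau$ is called \emph{generic} if $\lambda$ vanishes on no root.

By Quillen's theorem \cite{Q}, induction $W\mapsto W\otimes_{\CG}\B$
identifies the Grothendieck groups $K(\G)$ and $K(\B)$. Since $\B$ is
noetherian of finite global dimension, every module $M$ has a class
$[M]\in K(\G)$ and a \emph{rank} $\rk M=\dim[M]$. For $R=\sum p_i[R_i]$ put
$\langle R,\alpha\rangle=\sum p_i\alpha_i$. For a finite dimensional module
$T$, let $\vdim T\in\Z^\Vx$ record the multiplicities of the $R_i$ in $T$.
Then
\begin{equation}\label{hom}
\dim\Hom_\B(P,T)=\langle[P],\vdim T\rangle\qquad\text{for projective }P.
\end{equation}

Baranovsky, Ginzburg and Kuznetsov \cite[Theorem 1.3.12]{BGK} proved that,
for generic $\tau$ and $\dim R=1$, the projective modules of class $R$ are
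parametrised by a disjoint union of Nakajima quiver varieties. For
$\G=\{1\}$ this is the Berest--Wilson description of the ideals of the Weyl
algebra \cite{BW}. The correspondence was developed further in
\cite{E,BCE,CEEF}, in rank one and for cyclic groups.

\subsection{Classification in arbitrary rank}
Our first result treats every parameter and every class.

\begin{theorem}\label{proj}
Let $\tau$ be arbitrary, and let $R\in K(\G)$ satisfy $\dim R>0$.

{\rm(1)} A projective $\B^\tau$-module of class $R$ exists if and only if
\begin{equation}\label{root}
\langle R,\alpha\rangle\ge0\quad\text{for every positive root $\alpha$ with }
\lambda(\alpha)=0.
\end{equation}

{\rm(2)} If $\dim R\ge2$ or $t=0$, such a module is unique up to isomorphism.
It is the image of an induced module $W\otimes_{\CG}\B^{\tau'}$ under a
composition of reflection functors.

{\rm(3)} If $\dim R=1$, $t\ne0$ and \eqref{root} holds, there are uncountably
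many non-isomorphic projective modules of class $R$.
\end{theorem}

Reflection functors are recalled in \S2.3, and the modules in (3) are
parametrised in \S1.3.

For a torsion free module $M$, the module $M^{**}$ is projective and
$M^{**}/M$ is finite dimensional. Our main theorem is the following.

\begin{theorem}\label{main}
Let $\tau$ be arbitrary and $r\ge1$. Assume that $r\ge2$ or $t=0$. Then
$M\mapsto([M^{**}],\,M^{**}/M)$ induces a bijection
\[
\left\{\begin{array}{c}\text{isomorphism classes of}\\
\text{torsion free $\B^\tau$-modules}\\ \text{of rank $r$}\end{array}\right\}
\;\simeq\;
\left\{\begin{array}{c}
\text{pairs $(R,T)$: $R\in K(\G)$, $\dim R=r$, and $T$ is a}\\
\text{finite dimensional module, up to isomorphism,}\\
\text{with $\dim\Hom_\B(T,D)\le\langle R,\vdim D\rangle$ for all}\\
\text{finite dimensional simple modules $D$}\end{array}\right\}.
\]
\end{theorem}

Let $e\in\CG$ be the symmetrising idempotent.

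\begin{corollary}\label{serre}
{\rm(1)} Every $\G$-equivariant algebraic vector bundle on $\C^2$ is
isomorphic to $\C^2\times W$ for some $\G$-module $W$.

{\rm(2)} For every $\tau$, the functor $P\mapsto Pe$ is an equivalence between
projective $\B$-modules and reflexive $e\B e$-modules, so
Theorem~\ref{proj} applies to the latter. In particular, every reflexive
$\C[x,y]^\G$-module is isomorphic to $(W\otimes\C[x,y])^\G$ for a $\G$-module
$W$, unique up to isomorphism.
\end{corollary}

Part (1) is a case of the equivariant Serre problem. For cyclic $\G$ it is
due to Masuda, Moser-Jauslin and Petrie \cite{MMP}. For general linear
actions of finite groups the answer to that problem is negative \cite{MP}.
The last assertion of (2) is classical for graded modules and over the
completion, and for projective modules it follows from Anderson's work
\cite{A}. Here neither a grading nor projectivity is assumed.

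\subsection{Quiver varieties}
Let $V,W$ be $\G$-modules. As in \cite{BGK}, a point of $\FM^\tau_\G(V,W)$ is
an $\Aut_\G(V)$-orbit of triples $q=(B,I,J)$ of $\G$-maps
\[
B:V\to V\otimes L,\quad I:W\to V,\quad J:V\to W,\qquad [B,B]+IJ=\tau|_V,
\]
which are \emph{stable}: no proper $B$-invariant $\G$-submodule contains
$I(W)$. The monad of $q$ defines a sheaf on $\PP^2_\G$. Its restriction to the
affine plane is a torsion free $\B$-module $M_q$ of class
$[W]+[V\otimes L]-2[V]$. Let $T_q$ be the largest $B$-invariant $\G$-submodule
of $\Ker J$. The map $B$ makes $T_q$ a $\B$-module. One calls $q$
\emph{costable} if $T_q=0$.

\begin{theorem}\label{quiver}
Let $\tau$ be arbitrary.

{\rm(1)} Every torsion free module is isomorphic to some $M_q$.

{\rm(2)} $M_q^{**}/M_q\cong T_q$. Thus $M_q$ is projective if and only if $q$
is costable.

\noindent
Now let $q\in\FM^\tau_\G(V,W)$ and $q'\in\FM^\tau_\G(V',W')$.

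{\rm(3)} If $\dim W\ge2$, then $M_q\cong M_{q'}$ if and only if
$[M_q]=[M_{q'}]$ and $T_q\cong T_{q'}$.

{\rm(4)} If $\dim W=1$, then $M_q\cong M_{q'}$ if and only if $V\cong V'$,
$W\cong W'$ and $q=q'$.
\end{theorem}

For $\dim R=1$, parts (1) and (4) identify the torsion free modules of class
$R$ with the points of $\bigsqcup_{k\ge0}\FM^\tau_\G(V\oplus\CG^{\oplus k},W)$,
where $V,W$ are attached to $R$ by \cite[Proposition 1.3.11]{BGK}. This covers
the case left out of Theorem~\ref{main}. The rank one statement is an
adaptation of \cite[\S5]{BGK}, included to complete the list. The substance
of the paper is in rank at least two, where by (2) and (3) the whole costable
locus of a quiver variety gives a single module.
\medskip

Uniqueness in Theorems \ref{proj} and \ref{main} is a cancellation statement,
and some cases of it are known. For generic $\tau$ the algebra $\B$ is simple
of Krull dimension one, and Stafford's stable range theory applies
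\cite{St1,St2}; for the Weyl algebra see also Webber \cite{We}. If $t=0$ and
the centre of $\B$ is smooth, then $\B$ is Morita equivalent to its centre,
and one has the cancellation theorems for affine surfaces of Murthy--Swan
\cite{MS}, Suslin \cite{Su} and Wiegand \cite{Wi}. Torsion free
$\C[x,y]$-modules were treated by Chase \cite{Ch}.

For other parameters there is a further difficulty. Stable range theorems
require the module to be large at every prime ideal, while a projective
$\B$-module of any rank may vanish modulo a maximal ideal. For example, let
$\G$ be the quaternion group and $\tau$ the central idempotent of $L$. The
four characters of $\G$ are then $\B$-modules, and $L\otimes_{\CG}\B$ has no
non-zero map to any of them. By \eqref{hom} its summands have even rank, so
it is indecomposable. Still, it is the only projective module in its class.

To prove cancellation we have to lift units from finite dimensional
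quotients of $\B$. We compute $\B/[\B,\B]$, and use the result to find the
Lie algebra of the group of liftable units. After the lifting, we finish with
an argument of Stafford if $t\neq0$, and with an argument of Suslin if $t=0$.

\section{Modules, traces and reflection functors}

\subsection{Generalities}
Put $S=\C[x,y]$. Filter $\B$ by $\deg x=\deg y=1$ and $\deg\G=0$. Then
$\gr\B=S\#\G$, and $\B$ is prime and noetherian, of global dimension at most
two \cite[\S1]{CBH}. We use standard facts on filtered and prime noetherian
rings, for which see \cite{MR}.

Lifting a graded projective resolution shows that $\rk M$ is the rank of
$\gr M$ over $S$, for any good filtration of $M$. A module is \emph{torsion}
if each of its elements is killed by a regular element $c$. Since
$[\B/c\B]=0$, torsion modules have rank zero. Any module modulo its torsion
submodule embeds in a free module, and a non-zero submodule of a free module
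has positive rank. So the torsion modules are exactly those of rank zero,
that is, of Gelfand--Kirillov dimension at most one.

\begin{lemma}\label{gen}
{\rm(1)} Let $M_0\subset M$ be a submodule of positive rank. There is a
non-zero two-sided ideal $\fa$ such that
$\sum_{c\in\Hom(M,X)}c(M_0)\supset X\fa$ for every module $X$.

{\rm(2)} If $M$ is torsion free, then $M^{**}$ is projective and $M^{**}/M$ is
finite dimensional.

{\rm(3)} If $P$ is projective and $M\subset P$ has finite codimension, then
$M^{**}=P$.

{\rm(4)} For any non-zero idempotent $f\in\CG$, the algebra $\B/\B f\B$ is
finite dimensional.
\end{lemma}
\begin{proof}
(1) Take $\fa=\sum_{\phi\in M^*}\phi(M_0)$ and use the maps
$m\mapsto w\phi(m)$, $w\in X$. The ideal $\fa$ is non-zero because $M$ modulo
torsion embeds in a free module.

(2), (3) For a left or right module $N$, the space $\gr\Ext^k_\B(N,\B)$ is a
subquotient of $\Ext^k_{S\#\G}(\gr N,S\#\G)\cong\Ext^k_S(\gr N,S)$. It is
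therefore finite dimensional for $k=2$, and zero for $k\le1$ if $N$ is finite
dimensional. The second fact gives (3). A dual module is a second syzygy,
hence projective. Finally $M^{**}/M=\Ext^2_\B(N,\B)$, where $N$ is the
Auslander transpose of $M$.

(4) Passing to associated graded algebras, we may assume $\tau=0$. The fibre
of $S\#\G$ over a non-zero point of $\C^2/\G$ is a matrix algebra containing
$\CG$, since the orbit is free. So the quotient in question is a finite
$S^\G$-module supported at the origin.
\end{proof}

\subsection{Traces}
Write $[\B,\B]$ for the linear span of the commutators. If $t=0$, the centre
$Z$ of $\B$ satisfies
\begin{equation}\label{satake}
\gr Z=S^\G,\qquad Z\xrightarrow{\ \sim\ }e\B e,\quad z\mapsto ze,
\end{equation}
see \cite[\S\S1,3]{EG}. We need the following form of the usual computation
of the zeroth Hochschild homology of a smash product.

\begin{proposition}\label{trace}
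{\rm(1)} If $t\ne0$, then $\B=[\B,\B]+\CG$.

{\rm(2)} If $t=0$, then $\B=[\B,\B]+\CG+Z\chi$ for any $\chi\in\CG$ in which
the coefficient of $1\in\G$ is non-zero.
\end{proposition}
\begin{proof}
Let $U$ be the right hand side. It suffices to show that $\gr U$ contains
$S_d\gamma$ for all $d\ge1$ and $\gamma\in\G$. For $u\in L$ and $f\in S_{d-1}$
we have $[u,f\gamma]=(u-\gamma(u))f\gamma$ in $\gr\B$. If $\gamma\ne1$, the
operator $1-\gamma$ is invertible on $L$, so $S_d\gamma\subset\gr U$. It
remains to obtain $S_d$ modulo these summands.

(1) For $a+b=d$, the element
$[y,x^{a+1}y^b]=\sum_{j=0}^ax^j\tau x^{a-j}y^b$ has degree at most $d$. The
coefficient of $1\in\G$ in its symbol is $(a+1)\,t\,|\G|^{-1}x^ay^b$.

(2) The commutators $\gamma f\gamma^{-1}-f$ give the non-trivial isotypic
components of $S_d$. By \eqref{satake}, the elements $z\chi$ give $S_d^\G$.
\end{proof}

\subsection{Reflection functors}
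Let $\G\neq\{1\}$, let $a_{ij}$ be the adjacency matrix of the McKay graph, and
let $s_i$ be the simple reflections of $\Z^\Vx$. Put $P_j=R_j\otimes_{\CG}\B$
and $M_j=\Hom_\B(P_j,M)$. Suppose that $\lambda(\epsilon_i)\ne0$, and let
$\tau'$ be the parameter corresponding to $\lambda\circ s_i$. The algebra
$\B$ is Morita equivalent to a deformed preprojective algebra, and the
reflection functor of \cite[\S5]{CBH}, see also
\cite[Theorem 1.2 and \S3.1]{CBK}, gives a $\C$-linear equivalence $\Phi_i$
from $\B^\tau$-modules to $\B^{\tau'}$-modules, with functorial isomorphisms
\[
(\Phi_iM)_j\cong M_j\quad(j\ne i),\qquad
M_i\oplus(\Phi_iM)_i\cong\bigoplus\nolimits_jM_j^{\oplus a_{ij}}.
\]
Write $P_j'$ for the induced modules over $\B^{\tau'}$. The Yoneda lemma
gives $\Phi_iP_j\cong P'_j$ for $j\ne i$, and
$\Phi_iP_i\oplus P_i'\cong\bigoplus_j(P'_j)^{\oplus a_{ij}}$. Hence
\[
\langle[\Phi_iM],\alpha\rangle=\langle[M],s_i\alpha\rangle,\qquad
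\vdim\Phi_iT=s_i\vdim T.
\]
Since $s_i\delta=\delta$, the rank and the number $t$ are unchanged.

For a linear function $\mu:\Z^\Vx\to\mathbb R$ with $\mu(\delta)>0$, let
$n(\mu)$ be the number of positive roots on which $\mu$ is negative. It is
finite, as there are finitely many roots modulo $\delta$. Since $s_i$
permutes the positive roots other than $\epsilon_i$,
\begin{equation}\label{tits}
\mu(\epsilon_i)<0\quad\Longrightarrow\quad n(\mu\circ s_i)=n(\mu)-1.
\end{equation}
The next two propositions include $\G=\{1\}$, where no reflections are needed.

\begin{proposition}\label{exist}
For $R\in K(\G)$ with $\dim R>0$, the following are equivalent.

{\rm(a)} $R$ is the class of a module obtained from an induced module by
reflection functors.

{\rm(b)} $R$ is the class of a projective module.

{\rm(c)} $\langle R,\vdim D\rangle\ge0$ for every finite dimensional simple
module $D$.

{\rm(d)} $R$ satisfies \eqref{root}.
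\end{proposition}
\begin{proof}
Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c). We use induction on
$n(\langle R,-\rangle)$. If all $\langle R,\epsilon_i\rangle\ge0$, then $R$ is
the class of an induced module and all four conditions hold. Let
$\langle R,\epsilon_i\rangle<0$. If $\lambda(\epsilon_i)=0$, then $R_i$ is a
$\B$-module on which $x,y$ act by zero, and all four conditions fail. If
$\lambda(\epsilon_i)\neq0$, each condition is equivalent to the same
condition for the reflected class and parameter, and \eqref{tits} completes
the induction.
\end{proof}

The following facts go back to \cite{CBH}. We give a short proof.

\begin{proposition}\label{quantum}
Let $t\ne0$.

{\rm(1)} The intersection $\fJ$ of the annihilators of all finite dimensional
modules has finite codimension.

{\rm(2)} Every infinite dimensional simple module is faithful.

{\rm(3)} Every torsion module has finite length.
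\end{proposition}
\begin{proof}
(1) Rescaling $x,y$, we may assume $t=1$. The claim is Morita invariant, so
by \eqref{tits} we may assume $\operatorname{Re}\lambda(\epsilon_i)\ge0$ for
all $i$. Choose $j$ with $\operatorname{Re}\lambda(\epsilon_j)>0$. For finite
dimensional $T$ we have $\lambda(\vdim T)=\Tr([y,x]|_T)=0$, so $R_j$ does not
occur in $T$. Now apply \ref{gen}(4) to the central idempotent of $R_j$.

(2) A non-zero ideal contains a regular element, so a proper quotient algebra
of $\B$ has Gelfand--Kirillov dimension at most one. A finitely generated
algebra with this property is PI \cite{SSW}, and therefore its simple modules
are finite dimensional.

(3) The Hilbert polynomial of a good filtration on a torsion module has
degree at most one. Its linear coefficient is a non-negative integer, is
additive in exact sequences, and vanishes only for finite dimensional
modules. So in a descending chain of torsion modules $N_l$ there is $k$ such
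that $N_k/N_l$ is finite dimensional for all $l\ge k$. These $N_l$ contain
$N_k\fJ$, which has finite codimension in $N_k$. The chain therefore
stabilises.
\end{proof}

\subsection{Elementary moves}
Suppose that $C\oplus M'\cong C\oplus M$, with $C$ projective. Then $M'$ is the
kernel of a surjection $(a,g):C\oplus M\to C$. Composing this surjection with
an automorphism of $C\oplus M$ does not change its kernel up to isomorphism.
In particular, we may make the moves
\begin{equation}\label{moves}
a\mapsto a+gh\quad(h:C\to M),\qquad\qquad g\mapsto g+ak\quad(k:M\to C).
\end{equation}
If $a$ becomes invertible, then $M'\cong M$.

\begin{lemma}\label{unit}
Let $\fa\subset\B$ be a two-sided ideal of finite codimension. After a move of
the first kind, $a$ induces an automorphism of $C/C\fa$.
\end{lemma}
\begin{proof}
A section of $(a,g)$ gives $ab+gh=1$ in $\End C$. Apply \ref{app}(1) to the
images of $a$ and $gh$ in $\End(C/C\fa)$. This algebra is a finite dimensional
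quotient of $\End C$.
\end{proof}

\section{Cancellation for parameters of non-zero trace}

In this section $t\ne0$, and $\bar N=N/N\fJ$.

\subsection{Maps to torsion modules}
The next lemma is a variant of Stafford's argument for simple rings
\cite{St1}.

\begin{lemma}\label{staff}
Let $T$ be a torsion module, and let $g:Y\to T$ and $a:X\to T$ satisfy
$g(Y)+a(X)=T$. If $\rk Y>0$, there is $c:Y\to X$ such that $\Coker(g+ac)$ is
finite dimensional.
\end{lemma}
\begin{proof}
We use induction on the length of $T$. If $a=0$, take $c=0$. Otherwise choose
a simple submodule $D\subset a(X)$. By the induction hypothesis for $T/D$, we
may assume that $T/(g(Y)+D)$ is finite dimensional. If $D$ is finite
dimensional, we are done. If not, $D$ is faithful. Since $\Ker g$ has positive
rank, \ref{gen}(1) gives $c:Y\to a^{-1}(D)$ with $ac(\Ker g)\ne0$. The image of
$g+ac$ then contains $D$, so it equals $g(Y)+D$.
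\end{proof}

\subsection{Lifting of automorphisms}

\begin{proposition}\label{liftq}
There is a projective generator $X$ of rank one with the following property.
For any module $M$ of positive rank and any $\alpha\in\Aut\bar X$, the
automorphism $\alpha\oplus1$ of $\bar X\oplus\bar M$ lifts to an automorphism
of $X\oplus M$.
\end{proposition}
\begin{proof}
\emph{Step 1: the choice of $X$.}
Let $D_1,\dots,D_m$ be the simple modules over $A=\B/\fJ$, let $Q_k$ be their
projective covers over $A$, and put $\beta_k=\vdim D_k$. The characters of the
$D_k$ are linearly independent, and by \ref{trace}(1) so are their
restrictions to $\CG$. Hence the $\beta_k$ are linearly independent. Since
$\lambda(\beta_k)=0$ and $\lambda(\delta)\ne0$, the vectors
$\beta_1,\dots,\beta_m,\delta$ are linearly independent as well. So there are
an integer $n\ge1$ and classes $\rho_k\in K(\G)$ with
\[
\dim\rho_k=0,\qquad \langle\rho_k,\beta_k\rangle=n,\qquad
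\langle\rho_k,\beta_l\rangle=0\quad(l\ne k).
\]
By \ref{exist} there are projective modules $X,Y_1,\dots,Y_m$ of rank one with
\[
[X]=[e\B]+2\sum\nolimits_k\rho_k,\qquad [Y_k]=[X]-\rho_k .
\]
By \eqref{hom}, each $Q_k$ occurs at least $2n$ times in $\bar X$, and
$\bar X\cong\bar Y_k\oplus Q_k^{\oplus n}$. The trace ideal of $X$ is non-zero
and kills none of the $D_k$. By \ref{quantum}(2) it kills no simple module, so
$X$ is a generator. If $m=0$, then $\bar X=0$ and we are done. Assume $m>0$.

\emph{Step 2: lifting of idempotents.}
Put $\Lambda=\End\bar X$. Let $f\in\Lambda$ be an idempotent with image
isomorphic to $\bar Y$, where $Y$ is one of $X,Y_1,\dots,Y_m$. We claim that
$f\oplus0$ lifts to an idempotent endomorphism of $X\oplus M$.

Write $f=\bar u_1\bar v_1$, where $v_1:X\to Y$ and $u_1:Y\to X$ satisfy
$\bar v_1\bar u_1=1$. Since $\bar Y\ne0$, the map $v_1$ is non-zero, so
$T=\Coker v_1$ is torsion. Also $T=T\fJ$, that is, $Y\fJ\to T$ is onto.
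Lemma~\ref{staff}, applied to this map and to the zero map $M\to T$, gives
$v_2:M\to Y\fJ$ such that $v=(v_1,v_2):X\oplus M\to Y$ has finite dimensional
cokernel. This cokernel is killed by $\fJ$ and is a quotient of $T=T\fJ$, so
it is zero. Let $\sigma$ be a section of $v$, and put
\[
u=(u_1,0)+\sigma(1-v_1u_1):\;Y\longrightarrow X\oplus M.
\]
Then $vu=1$, $\bar u=(\bar u_1,0)$ and $\bar v=(\bar v_1,0)$. So $uv$ is the
required idempotent.

\emph{Step 3: the Lie algebra.}
Let $H\subset\Lambda^\times$ be the group of those $\alpha$ for which
$\alpha\oplus1$ lifts, and let $\fh$ be the Lie algebra attached to $H$ in
\ref{app}(2). The automorphisms $1+(c-1)uv$, $c\in\C^\times$, show that $\fh$
contains the idempotents of Step 2. Taking complements, we see that it
contains every idempotent with image isomorphic to $Q_k^{\oplus n}$.

A primitive idempotent with image $Q_k$ belongs to an orthogonal family of
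$n+1$ such idempotents. It is a linear combination of the sums of $n$ members
of this family. Hence $\fh$ contains all idempotents of $\Lambda$. If $f,f'$
are orthogonal idempotents and $b\in f\Lambda f'$, then $f+b$ is idempotent,
so $b\in\fh$. As each $Q_k$ occurs at least twice in $\bar X$, \ref{app}(3)
gives $[\Lambda,\Lambda]\subset\fh$.

The algebra $\CG$ is spanned by idempotents. So by \ref{trace}(1) the space
$A/[A,A]$ is spanned by the traces of the identity maps of the $Q_k$. By
\ref{app}(4), $\Lambda$ is spanned by idempotents and commutators. Thus
$\fh=\Lambda$, and $H=\Lambda^\times$.
\end{proof}

\subsection{Proof of cancellation}

\begin{theorem}\label{cancelq}
Let $t\neq0$, let $M$ be any module of rank $r\ge2$, and let $C$ be projective.
If $C\oplus M'\cong C\oplus M$, then $M'\cong M$.
\end{theorem}
\begin{proof}
The module $C$ is a summand of a sum of copies of the module $X$ of
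\ref{liftq}. Cancelling one copy at a time, we may assume $C=X$. Write $M'$ as
the kernel of a surjection $(a,g):X\oplus M\to X$. By \ref{unit} and
\ref{liftq} we may assume $\bar a=1$. If $g=0$, then $a$ is surjective, hence
bijective, and we are done.

Let $g\ne0$, so that $\rk\Ker g=r-1>0$. By \ref{gen}(1) there is
$\phi:M\to X$ with $\phi(\Ker g)\ne0$. Then $\Ker\phi$ has rank $r-1$ and
$\Ker g\cap\Ker\phi$ has rank $r-2$. Hence $g(\Ker\phi)\ne0$, and
$T=X/g(\Ker\phi)$ is torsion. Apply \ref{staff} to the maps $M/\Ker\phi\to T$
and $X\to T$ induced by $g$ and $a$. After a move $g\mapsto g+ak$, the module
$X/g(M)$ is finite dimensional. Now
\[
(1-a)(X)\subset X\fJ\subset g(M).
\]
Since $X$ is projective, $1-a=gh$ for some $h:X\to M$. One more move makes
$a=1$.
\end{proof}

\section{Cancellation for parameters of trace zero}

In this section $t=0$. Our goal is the following theorem.

\begin{theorem}\label{cancelc}
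Let $M$ be a torsion free module of rank $r\ge1$, and let $C$ be projective.
If $C\oplus M'\cong C\oplus M$, then $M'\cong M$.
\end{theorem}

\subsection{Modules over the centre}
By \eqref{satake}, $Z$ is a two-dimensional affine domain and $\B$ is a finite
$Z$-module. The module $E=e\B$ has rank one, and $\End E=Z$. Non-zero elements
of $Z$ are regular in the prime ring $\B$, so they act injectively on torsion
free modules. Put $P=M^{**}$. We write $\mathsf V(\fa)\subset\Max Z$ for the
zero set of an ideal $\fa$.

Call $\fm\in\Max Z$ \emph{good} if it lies outside the supports of $\B/\B e\B$
and $P/M$. By \ref{gen}, all but finitely many points are good. At a good
point, $N\mapsto Ne$ is a Morita equivalence between $\B_\fm$ and $Z_\fm$, and
$M_\fm$ is projective. So $M_\fm$ is a sum of copies of $E_\fm$. Clearing
denominators, we obtain $0\neq s\in Z$ and maps
\begin{equation}\label{triv}
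\xi_0:M\to E^r,\qquad \eta_0:E^r\to M,\qquad \xi_0\eta_0=s,\quad\eta_0\xi_0=s.
\end{equation}
The number of copies is $r$ because both maps are injective. We fix one such
choice.

The finite $Z$-module $M^\vee=\Hom_\B(M,E)$ is free of rank $r$ at good points.
For $g\in M^\vee$, consider the ideal
$\fo(g)=\{gh\mid h\in\Hom(E,M)\}\subset Z$. A good point lies in
$\mathsf V(\fo(g))$ exactly when the section $g$ of $M^\vee$ vanishes there. A
map $(a,g):E\oplus M\to E$ is onto exactly when $aZ+\fo(g)=Z$.

We shall use the usual general position argument.

\begin{lemma}\label{bertini}
Let $N$ be a finite $Z$-module, free of rank $k$ at each point of a locally
closed set $U\subset\Max Z$. Let $v\in N$, let $\fa$ be an ideal with no zeros
on $U$, and let $N_0$ be a finite dimensional subspace generating $\fa N$. For
general $w\in N_0$, the zero set of $v+w$ in $U$ has dimension at most
$\dim U-k$.
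\end{lemma}
\begin{proof}
The space $N_0$ maps onto each fibre of $N$ over $U$. So the set of pairs
$(\fm,w)$ such that $v+w$ vanishes at $\fm$ has dimension at most
$\dim U+\dim N_0-k$. Project it to $N_0$.
\end{proof}

\subsection{Reduction to a congruence}
In contrast with \S3, units of a finite dimensional quotient can be lifted
only up to a central correction.

\begin{lemma}\label{liftc}
Let $\fd\subset Z$ be an ideal of finite codimension, and let $F=\B^n$ with
$n\ge2$. For every $\alpha\in\Aut(F/\fd F)$ there are $z\in(Z/\fd)^\times$ and
an automorphism of $F\oplus P$ which reduces to $\alpha\oplus z$ modulo $\fd$.
\end{lemma}
\begin{proof}
Put $A=\B/\fd\B$ and $\Lambda=\End(F/\fd F\oplus P/\fd P)$. Let
$H\subset\Lambda^\times$ be the image of $\Aut(F\oplus P)$, and let $H^\circ$
and $\fh$ be as in \ref{app}(2). View $\Lambda$ as an algebra of block matrices
of size $n+1$. Since all the summands are projective, elementary block
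matrices lift to automorphisms. So $\fh$ contains the off-diagonal blocks, and
hence $[\Lambda,\Lambda]$ by \ref{app}(3). The idempotents of $\CG$, acting on
the first summand, also lie in $\fh$. By \ref{app}(4), $\fh$ contains every
element whose trace in $A/[A,A]$ comes from $\CG$.

Write $[P]=\sum p_i[R_i]$, and choose idempotents $e_i$ with
$e_i\CG\cong R_i$. The trace of the identity of $P$ is the class of
$\chi=\sum p_ie_i$. The coefficient of $1\in\G$ in $\chi$ is $r/|\G|\ne0$. For
$u\in\Mat_n(A)$ and $z\in Z/\fd$, the element $u\oplus z$ has trace
$\sum u_{jj}+z\chi$. By \ref{trace}(2), for every $u$ there is $z$ with
$u\oplus z\in\fh$.

The pairs $(u,z)$ with $u\oplus z\in\fh$ form the Lie algebra of the algebraic
group
\[
\{(\alpha,z)\in GL_n(A)\times(Z/\fd)^\times\mid\alpha\oplus z\in H^\circ\}.
\]
Its projection to the connected group $GL_n(A)$ is onto on Lie algebras,
hence onto.
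\end{proof}

\begin{proposition}\label{normal}
Let $\fc\subsetneq Z$ be an ideal of finite codimension such that
$\fc\B\subset\B e\B$ and $\fc P\subset M$. Under the hypotheses of
Theorem~\ref{cancelc}, $M'$ is isomorphic to the kernel of a surjection
\begin{equation}\label{cong}
(a,g):E^m\oplus M\to E^m,\qquad a\in1+\Mat_m(\fc),\quad g\in\fc\Hom(M,E^m).
\end{equation}
If $r\ge2$, one can take $m=1$.
\end{proposition}
\begin{proof}
\emph{Step 1.} We may assume that $C=F=\B^n$ with $n\ge2$. Write $M'$ as the
kernel of a surjection $(a,g):F\oplus M\to F$, and put $\fd=\fc^3$. By
\ref{unit} we may assume that $a$ is invertible modulo $\fd$. By \ref{liftc},
some $\theta\in\Aut(F\oplus P)$ reduces to $a^{-1}\oplus z$ modulo $\fd$.

The submodule $F\oplus M$ contains $\fd(F\oplus P)$, and its image modulo
$\fd(F\oplus P)$ is preserved by $a^{-1}\oplus z$ and by its inverse. So
$\theta$ restricts to an automorphism of $F\oplus M$. Its component $F\to P$ has
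image in $\fd P\subset\fc^2M$. After composing $(a,g)$ with $\theta$, we
therefore have
\[
1-a\in\Mat_n(\fc^2\B)\subset\fc\cdot\Mat_n(\B e\B).
\]

\emph{Step 2.} It follows that $1-a=uv$ for some $m\ge 1$, $u:E^m\to F$ and
$v\in\fc\Hom(F,E^m)$. Consider the map
\[
\begin{pmatrix}1&-u&g\\-v&1&0\end{pmatrix}:\;
F\oplus E^m\oplus M\longrightarrow F\oplus E^m .
\]
Eliminating $E^m$ gives $(a,g)$, and eliminating $F$ gives $(1-vu,\,vg)$. These
maps therefore have isomorphic kernels and cokernels. The second one
satisfies \eqref{cong}.

\emph{Step 3.} Let $r\ge2$, and let $(a,g)$ satisfy \eqref{cong} with $m\ge2$.
We show how to decrease $m$. Delete $a_{12}$ from the first row of $(a,g)$, and
call the remaining map $w:E^{m-1}\oplus M\to E$. By adding multiples of the
second column to the other columns, we can replace $w$ by $w+a_{12}k$, for any
$k\in\fc\Hom(E^{m-1}\oplus M,E)$. This preserves \eqref{cong}.

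For any $k$, the new $w$ is onto at the points of $\mathsf V(\fc)$, where
$a_{11}$ is a unit. It is onto at the points of $\mathsf V(a_{12})$, since the
whole row is onto. All other points are good, and $m-1+r\ge3$. So by
\ref{bertini} we can make $w$ onto everywhere.

Let $\sigma$ be a section of $w$. Add to the second column the combination of
the others given by $(1-a_{11}-a_{12})\sigma$. The scalar factor lies in $\fc$,
so \eqref{cong} is preserved, and now $a_{11}+a_{12}=1$. Next add the second
column to the first, and subtract the first row from the second. This
conjugates $a$, preserves \eqref{cong}, and makes $a_{11}=1$. Eliminating the
first row and column with this pivot gives \eqref{cong} with $m-1$ in place
of $m$.
\end{proof}

\subsection{Extraction of roots}
The next lemma adapts the device used by Suslin \cite{Su} for projective
modules over commutative algebras. The element $s$ is that of \eqref{triv}.

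\begin{lemma}\label{suslin}
Let $r\ge2$ and $0\ne b\in1+sZ$. If $(b^r,g):E\oplus M\to E$ is onto, then its
kernel is isomorphic to $M$.
\end{lemma}
\begin{proof}
The kernel is isomorphic to $g^{-1}(b^rE)\subset M$. We may assume that $b$ is
not a unit. In this proof a bar denotes reduction modulo $b^r$. Since $\bar s$
is a unit, $\bar\xi_0$ is an isomorphism, and $\bar g=\ell\,\bar\xi_0$ for the
unimodular row $\ell=\bar s^{-1}\overline{g\eta_0}\in\bar Z^r$. This row is the
first row of an invertible matrix over $\bar Z$. That is obvious for $r=2$,
and for $r\ge3$ it follows from Bass's stable range theorem \cite{Ba}, since
$\dim\bar Z\le1$.

Lift this matrix to $\Xi\in\Mat_r(Z)$, and choose $d\in Z$ with
$ds\det\Xi\equiv1\pmod{b^r}$. Put
\[
\xi=\Xi\,\xi_0,\qquad\eta=d\,\eta_0\operatorname{adj}(\Xi).
\]
Both $\xi\eta$ and $\eta\xi$ are multiplication by $ds\det\Xi$. Identify
$\bar M$ with $\bar E^r$ by $\bar\xi$. Then $\bar g$ is the first coordinate.
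For $\nu\in\Mat_r(Z)$, the endomorphism $\eta\nu\xi$ of $M$ induces $\bar\nu$ on
$\bar M$, and $\nu^k=0$ implies $(\eta\nu\xi)^k=0$. In particular, elementary
matrices over $\bar Z$ lift to automorphisms of $M$.

Let $\nu$ be the nilpotent Jordan block of size $r$, and put
$\phi=b+\eta\nu\xi$. Since $(\eta\nu\xi)^r=0$, there is $\psi\in\End M$ with
$\phi\psi=\psi\phi=b^r$. So $\phi$ is injective and $\phi(M)\supset b^rM$. Using
the $r-1$ unit entries of $b+\nu$ as pivots, we get
\[
\varepsilon\,(b+\nu)\,\varepsilon'=\operatorname{diag}(b^r,1,\dots,1),
\]
where $\varepsilon,\varepsilon'$ are products of elementary matrices. Lift
$\bar\varepsilon$ to $\theta\in\Aut M$. Then $\theta\phi(M)$ contains $b^rM$, and
its image in $\bar M$ is $\Ker\bar g$. Hence $\theta\phi$ is an isomorphism of
$M$ onto $g^{-1}(b^rE)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{cancelc}.}
Let first $r=1$. Choose $\fc$ and $(a,g)$ as in \ref{normal}. Since
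$\det a\ne0$, we have $M'\cong g^{-1}(aE^m)$. We claim that this submodule of
$M$ equals $(\det a)M$, which is isomorphic to $M$. The claim is clear at
points where $\det a$ is a unit. Any other point $\fm$ lies outside
$\mathsf V(\fc)$, so it is good. There $(a,g)$ becomes a surjective
$m\times(m+1)$ matrix over $Z_\fm$. Its kernel is generated by the vector of
signed maximal minors, whose last coordinate is $\pm\det a$. This proves the
claim.

Let $r\ge2$. By \ref{bertini}, applied to the set of good points, there is
$g_0\in M^\vee$ such that $\fo(g_0)$ has finite codimension. Choose $\fc$ as in
\ref{normal} with $\fc\subset\fo(g_0)$. Then $M'$ is the kernel of a surjection
$(a,g):E\oplus M\to E$ with $a\in1+\fc$. As $a$ is invertible modulo $\fc^2$, a
move $g\mapsto g+ak$ gives
\begin{equation}\label{close}
g\in g_0+\fc^2M^\vee.
\end{equation}
Put $U=\Max Z\smallsetminus\mathsf V(a\fc)$, and add to $g$ a general element of
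$a\fc^2M^\vee$ in the sense of \ref{bertini}. Then \eqref{close} still holds,
$g$ has finitely many zeros on $U$, and it has none on $U\cap\mathsf V(s)$.
Since $aZ+\fo(g)=Z$, it follows that $Z/\fo(g)$ is finite dimensional and that
\[
\mathsf V(\fo(g))\cap\mathsf V(s)\subset\mathsf V(\fc).
\]
By \eqref{close}, $\fc\subset\fo(g_0)\subset\fo(g)+\fc^2$. Nakayama's lemma
gives $\fc_\fm\subset\fo(g)_\fm$ for $\fm\in\mathsf V(\fc)$. Thus $a=1$ in every
local factor of $Z/\fo(g)$ in which $s$ is not a unit.

In each of the other local factors $a$ is a unit, so it has an $r$-th root.
Take these roots, and the root $1$ in the factors where $s$ is not a unit.
They define an element of $1+s\cdot Z/\fo(g)$. Hence there is a non-zero
$b\in1+sZ$ with $b^r-a\in\fo(g)$. A move $a\mapsto a+gh$ replaces $a$ by $b^r$,
and Lemma~\ref{suslin} completes the proof. $\enspace\square$

\section{Proof of the classification}

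\noindent{\bf Proof of Theorem \ref{main}.}
Let $M$ be torsion free of rank $r$. By \ref{gen}(2), $P=M^{**}$ is projective
of rank $r$ and $T=P/M$ is finite dimensional. The inclusion
$\Hom(T,D)\subset\Hom(P,D)$ and \eqref{hom} give the required inequalities.

Conversely, let $(R,T)$ satisfy these inequalities. They imply
\ref{exist}(c), so there is a projective module $P$ of class $R$. For each
finite dimensional simple $D$, choose $\dim\Hom(T,D)$ linearly independent
maps $P\to D$. Together they give a surjection of $P$ onto
$T/\operatorname{rad}T$, which lifts to a surjection $P\to T$. By \ref{gen}(3),
its kernel has invariants $(R,T)$.

Finally, let $M$ and $M'$ have the same invariants, and put $P=M^{**}$,
$P'=M'^{**}$. Schanuel's lemma gives $M\oplus P'\cong M'\oplus P$. Since
$[P]=[P']$, there is $n$ such that $C=P\oplus\B^n$ is isomorphic to
$P'\oplus\B^n$. Hence $M\oplus C\cong M'\oplus C$. Theorems \ref{cancelq} and
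\ref{cancelc} give $M\cong M'$. $\enspace\square$\medskip

Parts (1) and (2) of Theorem~\ref{proj} follow from Proposition~\ref{exist}
and the case $T=0$ of Theorem~\ref{main}. Part (3) is proved at the end of
\S6.\medskip

\noindent{\bf Proof of Corollary \ref{serre}.}
(1) Equivariant vector bundles are the projective modules over $\B^0=S\#\G$.
For $\tau=0$, condition \eqref{root} says that $R$ is the class of a
$\G$-module $W$. By uniqueness, the projective module of this class is induced
from $W$.

(2) By \cite[Theorem 1.5]{EG}, $\B e$ is a finitely generated reflexive
$e\B e$-module with endomorphism algebra $\B$. So $P\mapsto Pe$ is fully
faithful on projective modules and takes reflexive values. Any reflexive
$e\B e$-module is the kernel of a map $(e\B e)^k\to(e\B e)^l$. It equals $Pe$,
where $P$ is the kernel of the corresponding map $(e\B)^k\to(e\B)^l$. This $P$
is projective because $\B$ has global dimension at most two. The last
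assertion follows from (1). $\enspace\square$

\begin{remark}
Corollary \ref{serre}(1) holds for every finite group $G\subset GL_2(\C)$
without pseudo-reflections. Indeed, for the algebra $S\#G$ the only property
of the group used in \S\S2.1, 2.2, 2.4 and 4 is that it acts freely outside the
origin. A projective module has the same class as the module induced from its
fibre at the origin, so Theorem~\ref{cancelc} shows that the two are
isomorphic.
\end{remark}

\section{Interpretation in terms of quiver varieties}

\subsection{Sheaves and monads}
We recall what we need from \cite[\S\S3,4]{BGK}; all of it holds for arbitrary
$\tau$. Sheaves on $\PP^2_\G$ are graded modules over the Rees algebra of $\B$,
modulo finite dimensional ones. Restriction $j^*$ to the affine plane is
obtained by inverting the Rees variable. It is exact, is insensitive to
twists, and commutes with the functors $\mathcal Ext^k(-,\CO)$.

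A torsion free sheaf $\CE$ is given by a good filtration of $M=j^*\CE$, well
defined in large degrees. Its restriction $i^*\CE$ to the line at infinity is
the $\G$-equivariant sheaf on $\PP^1$ defined by $\gr M$, and $L^1i^*\CE=0$.
For a sheaf $\mathcal F$ on that line, $i^*i_*\mathcal F=\mathcal F$ and
$L^1i^*i_*\mathcal F=\mathcal F(-1)$.

A triple $q$ with $[B,B]+IJ=\tau$ defines a complex, in degrees $-1,0,1$,
\[
\CC(q):\quad V\otimes_{\CG}\CO(-1)\to(V\otimes L\oplus W)\otimes_{\CG}\CO
\to V\otimes_{\CG}\CO(1).
\]
For stable $q$ it has a single cohomology sheaf $\CE_q$, in degree zero, and
$M_q=j^*\CE_q$. By \cite[Theorem 1.3.10]{BGK}, $q\mapsto\CE_q$ is a bijection
from $\FM^\tau_\G(V,W)$ to the isomorphism classes of torsion free sheaves with
a framing $i^*\CE\cong W\otimes_{\CG}\CO$ and with $H^1(\CE(-1))\cong V$. If $q$
is also costable, then $\CE_q$ is locally free, that is,
$\mathcal Ext^{>0}(\CE_q,\CO)=0$ \cite[\S4.2]{BGK}.

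\subsection{Proof of Theorem \ref{quiver}}
(1) Embed a torsion free module $M$ in a free module, and take the induced
filtration. This gives a torsion free sheaf $\CE$ such that $j^*\CE=M$ and
$i^*\CE$ is locally free. By \cite[\S3.2]{BGK},
$i^*\CE=\bigoplus_kW_k\otimes_{\CG}\CO(k)$. Suppose that at least two degrees
occur. Let $l$ be the largest, and put $\mathcal F=W_l\otimes_{\CG}\CO(l)$. The
sheaf $\CE'=\Ker(\CE\to i_*\mathcal F)$ is torsion free, $j^*\CE'=M$, and
there is an exact sequence
\[
0\to\mathcal F(-1)\to i^*\CE'\to\bigoplus\nolimits_{k<l}W_k\otimes_{\CG}\CO(k)\to0.
\]
It splits, because $H^1(\PP^1,\CO(n))=0$ for $n\ge0$. So the largest degree has
dropped and the smallest has not changed. Repeating this and twisting, we
obtain a framed sheaf which restricts to $M$.

(2) If $q$ is costable, then $\Ext^{>0}_\B(M_q,\B)=0$. Since $\B$ has finite
global dimension, $M_q$ is projective. In general, $q$ induces a stable and
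costable triple $\bar q$ on $V/T_q$, and a triple $q_0$ on $T_q$ with zero
framing space. They give an exact sequence of complexes
\[
0\to\CC(q_0)\to\CC(q)\to\CC(\bar q)\to0.
\]
The associated graded complex of $j^*\CC(q_0)$ is the Koszul complex of $S$
tensored with $T_q$. So the only cohomology of $j^*\CC(q_0)$ is the $\B$-module
$T_q$, in degree one. We get an exact sequence
$0\to M_q\to M_{\bar q}\to T_q\to0$, and \ref{gen}(3) applies.

(3) By (2), $[M_q^{**}]$ is the sum of the classes of the $\B$-modules $M_q$ and
$T_q$. Now apply Theorem~\ref{main}.

(4) Suppose that $M_q\cong M_{q'}=M$, so that $\dim W'=1$. Let $F,F'$ be the
filtrations of $M$ given by $\CE_q,\CE_{q'}$. For large $k$, both $\dim F_k$ and
$\dim F'_k$ differ from $\binom{k+2}2$ by constants. So there is a least
integer $n$ such that $F_k\subset F'_{k+n}$ for all large $k$.

By minimality, the induced map $\gr^FM\to(\gr^{F'}M)(n)$ is non-zero in
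arbitrarily large degrees. It defines a non-zero map of line bundles on
$\PP^1$, so it is injective in all large degrees. Let $k$ be large. If an
element of $F'_{k+n}$ had $F$-degree greater than $k$, its symbol would lie in
the kernel. Hence $F_k=F'_{k+n}$, and comparing dimensions gives $n=0$.

Thus $\CE_q\cong\CE_{q'}$, and therefore $V\cong V'$ and $W\cong W'$. The two
framings differ by a scalar, which extends to an automorphism of the sheaf.
So $q=q'$. $\enspace\square$\medskip

\noindent{\bf Proof of Theorem \ref{proj}(3).}
By \ref{exist}(a) we may assume that $R=[W]$, where $W$ is a one-dimensional
$\G$-module. Let $e_W$ be its central idempotent. The parameter
$\tau'=\tau-t\,e_W$ has trace zero. By \cite[Theorem 1.7]{EG}, the smooth points
of the spectrum of the centre of $\B^{\tau'}$ give pairwise non-isomorphic
simple $\B^{\tau'}$-modules $V$, each isomorphic to $\CG$ as a $\G$-module.

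Let $B$ describe the action of $x,y$ on such a $V$. Since $W$ occurs once in
$V$, we can choose $I,J$ with $IJ=t\,e_W$. Then $[B,B]+IJ=\tau$. The triple
$q=(B,I,J)$ is stable and costable, because $V$ is simple and $I,J\neq0$.
Different $V$ give different points of $\FM^\tau_\G(\CG,W)$. By \ref{quiver}(2)
and (4), the $M_q$ are pairwise non-isomorphic projective modules of class
$[W]$. $\enspace\square$

\section{Appendix: Units of finite dimensional algebras}

\begin{lemma}\label{app}
Let $\Lambda$ be a finite dimensional $\C$-algebra.

{\rm(1)} If $a\Lambda+b\Lambda=\Lambda$, then $a+bc$ is a unit for some
$c\in\Lambda$.

{\rm(2)} Any abstract subgroup $H\subset\Lambda^\times$ contains a largest closed
connected subgroup $H^\circ$ of $\Lambda^\times$. Its Lie algebra
$\fh\subset\Lambda$ contains every $\nu$ with $\nu^2=0$ and $1+\C\nu\subset H$. It
also contains every idempotent $f$ with $1+(c-1)f\in H$ for all
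$c\in\C^\times$. If $\fh=\Lambda$, then $H=\Lambda^\times$.

{\rm(3)} Let $1=\sum f_k$ be a sum of orthogonal idempotents such that
$f_k\in\Lambda(1-f_k)\Lambda$ for all $k$. Then the Lie algebra generated by the
spaces $f_k\Lambda f_l$, $k\ne l$, contains $[\Lambda,\Lambda]$.

{\rm(4)} If $\Lambda=\End_AN$, where $N$ is a projective generator over an
algebra $A$, then the Hattori--Stallings trace induces an isomorphism
$\Lambda/[\Lambda,\Lambda]\cong A/[A,A]$.
\end{lemma}
\begin{proof}
(1) This is Bass's theorem that semilocal rings have stable rank one
\cite[\S6]{Ba}.

(2) The group $\Lambda^\times$ is connected, with Lie algebra $\Lambda$. The
subgroup generated by any family of closed connected subgroups of an
algebraic group is closed and connected \cite[2.2]{Bo}. This gives $H^\circ$.
The elements $\nu$ and $f$ are tangent to the indicated one-parameter
subgroups.

(3) By bilinearity, it suffices to treat $[a,b]$ where each of $a,b$ lies in a
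single block. The claim is clear unless both lie in the same diagonal block
$f_k\Lambda f_k$. In that case write $f_k=\sum_ju_jv_j$, with
$u_j\in f_k\Lambda f_{l_j}$, $v_j\in f_{l_j}\Lambda f_k$ and $l_j\ne k$. Then
\[
[a,b]=\sum\nolimits_j\bigl([au_j,\,v_jb]+[v_jba,\,u_j]\bigr).
\]

(4) This is the Morita invariance of zeroth Hochschild homology.
\end{proof}

\end{document}
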